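\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prim}{\mathsf{prim}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[Freeness of orientifold DT invariants]{Orientifold Donaldson-Thomas invariants form a free supercommutative algebra}
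\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young proved that the cohomological Hall module of a $\sigma$-symmetric quiver has finitely many generators in each dimension vector. These generators are the orientifold Donaldson-Thomas invariants. We show that they are in turn freely generated. For every symmetric quiver with involution, and any duality structure, we define a product on each Witt summand of the module. We prove that the summand and its space of module generators are both free supercommutative algebras. The generating series of orientifold Donaldson-Thomas invariants is therefore an Euler product with non-negative multiplicities. We also prove a sharp degree bound and determine the dimension vectors in which the free generators occur. When all structure groups are orthogonal or symplectic we write the generators down. Freeness can fail if the quiver is not symmetric or carries a potential.
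\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}

Let $Q$ be a quiver with a contravariant involution $\sigma$ and a duality structure. Its self-dual representations of dimension vector $e$ form a smooth stack $\mathbf{M}^{\sigma}_e$, whose dimension we write as $-\cE(e)$. Young \cite{young} made
\[
\cM_Q=\bigoplus_e H^{\bullet-\cE(e)}(\mathbf{M}^{\sigma}_e)
\]
into a module over the cohomological Hall algebra (CoHA) $\cH_Q$ of Kontsevich and Soibelman \cite{ks}. This is the cohomological Hall module (CoHM). Its space of generators is
\[
W^{\prim}_Q=\cM_Q/(\cH_{Q,+}\star\cM_Q).
\]
Suppose that $Q$ is $\sigma$-symmetric, which means that $Q$ is symmetric and that the duality structure satisfies a further balancing condition. The signed Poincar\'e series $\Omega^{\sigma}_{Q,e}$ of $W^{\prim}_{Q,e}$ is then the orientifold Donaldson-Thomas (DT) invariant. The main theorem of \cite{young} is the integrality theorem \cite[Theorem 3.4]{young}: each $W^{\prim}_{Q,e}$ is finite dimensional. It is modelled on Efimov's theorem \cite{efimov} for $\cH_Q$. Young also conjectured that $\cM_Q$ is a sum of free modules over certain subalgebras of $\cH_Q$.

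Much more is now known. Franzen and Young \cite{fy} identified $W^{\prim}_{Q,e}$ with the rational Chow group of the moduli space of $\sigma$-stable representations. This identification needs no symmetry, although they do not expect $W_Q^{\prim}$ to be the DT invariant outside the $\sigma$-symmetric case. Hennecart \cite{hennecart} proved an integrality isomorphism for weakly symmetric representations of reductive groups. Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{bdikp} and Hennecart and Kinjo \cite{hk} proved such isomorphisms for symmetric stacks, with intersection cohomology as the space of generators. These results give the decomposition predicted by Young's conjecture. In other directions, Bu \cite{bu} developed motivic orthosymplectic DT theory, and DeHority and Latyntsev \cite{dl} gave the CoHM a compatible vertex coaction.

In all of these decompositions the spaces $W^{\prim}_{Q,e}$ are the elementary pieces. We show that they can be decomposed further. The one loop quiver gives a hint: for one duality structure it has an orientifold invariant in every dimension \cite[\S 4.2]{young}, although it has only one ordinary DT invariant. It turns out that, in each parity, these invariants are the powers of a single element.

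\subsection*{Main results}

Let $I$ be a set of representatives for the $\sigma$-orbits of nodes. The dimension vector of a self-dual representation can be written uniquely as $e=w+H(n)$, where $n\in\Z_{\geq0}^I$, $H(n)=n+\sigma(n)$, and the Witt class $w$ records the parities of $e$ at the fixed nodes. Accordingly $\cM_Q=\bigoplus_w\cM^w_Q$ and $W_Q^{\prim}=\bigoplus_wW_Q^{\prim,w}$. Let $\one_w$ be the class $1$ in dimension vector $w$. Let $\chi$ be the Euler form and $a_{ij}$ the number of arrows from $i$ to $j$.

\begin{thm}[Theorems \ref{thm:free} and \ref{thm:bound}]
\label{thm:A}
Let $Q$ be a symmetric quiver with involution and an arbitrary duality structure. Each $\cM_Q^w$ has a supercommutative product $\circ$, with unit $\one_w$, such that $f\star g=\pm(f\star\one_w)\circ g$. The subalgebra $\cA^w=\cH_Q\star\one_w$ is free supercommutative, and there are algebra isomorphisms
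\[
\cM^w_Q\simeq\cA^w\otimes\Sym(U^w),\qquad W_Q^{\prim,w}\simeq\Sym(U^w)
\]
for a bigraded vector space $U^w=\bigoplus_{n\neq0}U^w_n$ with each $U^w_n$ finite dimensional.
\end{thm}

For $\sigma$-symmetric $Q$ this gives (Corollary \ref{cor:euler})
\begin{equation}
\label{eq:euler}
\sum_n\Omega^{\sigma}_{Q,w+H(n)}\,\xi^{n}
=(-q^{\frac12})^{\cE(w)}\prod_{n\neq0}\prod_{\ell\in\Z}\big(1-q^{\frac{\ell}{2}}\xi^n\big)^{-(-1)^{\ell}c_{n,\ell}},
\end{equation}
where the $c_{n,\ell}$ are \emph{non-negative} integers, almost all zero for each fixed $n$. The integrality theorem says that the coefficients on the left are Laurent polynomials. It says nothing about the signs of the $c_{n,\ell}$.

Theorem \ref{thm:A} implies Young's theorem and his freeness conjecture, and we claim no novelty for these consequences. The new statements are the existence of the product and the freeness of $W_Q^{\prim,w}$. The freeness of $\cM^w_Q$ over $\cA^w$ is also new when $Q$ is symmetric but not $\sigma$-symmetric, since the stacks $\mathbf{M}_e^{\sigma}$ are then in general not symmetric. Section \ref{sec:counter} shows that symmetry of $Q$ cannot be dropped and that a potential cannot be allowed.

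The next result makes integrality effective. Put $\delta(d)=-\chi(d,w)-\cE(\sigma(d))$, with $\cE$ extended to all dimension vectors as in Section \ref{sec:quivers}.

\begin{thm}[Theorem \ref{thm:bound}]
Let $Q$ be symmetric and $e=w+H(n)$. Then $W^{\prim}_{Q,e}$ vanishes in degrees greater than
\[
\cE(w)-\sum_{i\in I}(1+a_{ii})n_i.
\]
This degree is attained for every $n$ if $Q$ is $\sigma$-symmetric, every node $i$ has a loop and satisfies $\delta(i)>0$, and $\delta(i)$ is odd at the fixed nodes.
\end{thm}

Here $\cE(w)\leq 0$. For comparison, in the $\sigma$-symmetric case the description of $W^{\prim}_{Q,e}$ as the intersection cohomology of an affine variety gives the upper bound $0$.

\begin{thm}[Theorem \ref{thm:support}]
\label{thm:C}
Let $Q$ be symmetric and $n\neq0$. Then $U^w_n\neq0$ if and only if the following two conditions hold. All decompositions are into non-zero summands.
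\begin{enumerate}
\item[(a)] Either $\chi(H(n'),H(n''))<0$ whenever $n=n'+n''$, or $n=2i$ for a node $i$ with $a_{ii}=0$ and $a_{i\sigma(i)}=1$.
\item[(b)] We have $\delta(d)>0$ for every dimension vector $d$ such that $H(d)=H(n)$ and $\chi(d',d'')<0$ whenever $d=d'+d''$.
\end{enumerate}
\end{thm}

When all structure groups are orthogonal or symplectic, the generators come directly from the ordinary cohomological DT invariants $V^{\prim}_{Q,d}$. We identify cohomology classes with polynomials in Chern roots $z_v$.

\begin{thm}[Theorem \ref{thm:basis}]
\label{thm:D}
Suppose that $\sigma$ fixes every node. Let $\{f_j\}$ be homogeneous translation invariant polynomials which represent a basis of $V^{\prim}_{Q,d}$. Then the polynomials
\[
f_j(z^2)\Big(\sum_vz_v^2\Big)^r,\qquad 0\leq2r<\delta(d)-\deg f_j,
\]
represent a basis of $U^w_d$.
\end{thm}

Together with Theorem \ref{thm:A}, this gives a basis of $W^{\prim}_Q$ and a formula for $\Omega^{\sigma}_Q$ without cancellation. It applies, for example, to $m$-tuples in the orthogonal and symplectic Lie algebras. We do not have such a basis when $\sigma$ moves some nodes.

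The product $\circ$ is a shuffle product. Its kernel is, up to sign, a square root of the Euler class of the normal complex of the orthogonal direct sum map. We prove freeness with derivations, as in the Hopf-Leray theorem. They are built by expanding the quotient of a polynomial by the shuffle kernel. This idea comes from the localized and vertex coproducts on the CoHA \cite{davison}, \cite{dm}, \cite{jkl}; the last two papers use it to reprove Efimov's theorem. To study the generators we use ideals generated by the cuts of a graph. These appear for ordinary quivers in \cite{efimov} and, as zonotopal algebras, in \cite{rrt}.

\subsection*{Notation}
We work over $\Q$. The symbol $\deg$ denotes polynomial degree, which is half of cohomological degree. A node is identified with its unit dimension vector, and $|n|=\sum_in_i$. Results of \cite{young} are numbered as in the arXiv version of March 2016.

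\section{Background material}

\subsection{Quivers with involution}
\label{sec:quivers}

Let $Q=(Q_0,Q_1)$ be a finite quiver. Put $b_{ij}=a_{ij}$ for $i\neq j$ and $b_{ii}=a_{ii}-1$, so that $\chi(d,d')=-\sum_{i,j}b_{ij}d_id'_j$. An involution $\sigma$ of $Q$ acts on nodes and arrows, sends an arrow $i\to j$ to an arrow $\sigma(j)\to\sigma(i)$, and fixes every arrow $i\to\sigma(i)$. Hence $b_{i\sigma(j)}=b_{j\sigma(i)}$. A duality structure consists of signs $s_i=s_{\sigma(i)}$ and $\tau_{\alpha}$ with $\tau_{\alpha}\tau_{\sigma(\alpha)}=s_is_j$ for each $\alpha:i\to j$.

Let $Q_0^{\sigma}$ be the set of fixed nodes. Choose representatives $Q_0^+$ and $Q_1^+$ for the free orbits of nodes and arrows, and put $I=Q_0^+\sqcup Q_0^{\sigma}$. The structure group is general linear at $i\in Q_0^+$. At $i\in Q_0^{\sigma}$ it is orthogonal if $s_i=1$ and symplectic if $s_i=-1$. Define
\begin{multline*}
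\cE(d)=\sum_{i\in Q_0^{\sigma}}\frac{d_i(d_i-s_i)}2+\sum_{i\in Q_0^+}d_id_{\sigma(i)}\\
-\sum_{\alpha:\sigma(i)\to i}\frac{d_i(d_i+\tau_{\alpha}s_i)}2-\sum_{(i\to j)\in Q_1^+}d_{\sigma(i)}d_j.
\end{multline*}
This function satisfies
\begin{equation}
\label{eq:E}
\cE(d+d')=\cE(d)+\cE(d')+\chi(\sigma(d),d').
\end{equation}
The quiver is symmetric if $a_{ij}=a_{ji}$ for all $i,j$. It is $\sigma$-symmetric if moreover $\cE(d)=\cE(\sigma(d))$ for all $d$.

A Witt class is a dimension vector $w$ with entries in $\{0,1\}$ which is supported on the orthogonal nodes. We fix $w$ and usually omit it from the notation. For a dimension vector $d$, let $\bar d\in\Z_{\geq0}^I$ be the unique vector with $H(\bar d)=H(d)$.

\subsection{The CoHA}

The space $\cH_d=\cH_{Q,d}$ consists of the polynomials in variables $x_v$, of which $d_i$ have colour $i\in Q_0$, that are invariant under $\fS_d=\prod_i\fS_{d_i}$. By \cite[Theorem 2]{ks} the product of $f\in\cH_d$ and $f'\in\cH_{d'}$ is
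\[
f\cdot f'=\sum_Jf(x_J)f'(x_{J^c})\prod_{v\in J,\,v'\notin J}(x_{v'}-x_v)^{b_{ij}}.
\]
Here $J$ runs over the sets containing $d_k$ variables of each colour $k$, and $i,j$ are the colours of $v,v'$. For $d\neq0$ let
\[
V_d=\cH_d/(\cH_{Q,+}\cdot\cH_{Q,+})_d.
\]

\subsection{The CoHM}

For $n\in\Z_{\geq0}^I$ let $[n]$ be a set with $n_i$ elements of colour $i$. Let $\fW_n$ be the group acting on $\Q[z_v\mid v\in[n]]$ which is generated by the colour preserving permutations and by the sign changes of variables whose colour is in $Q_0^{\sigma}$. The summand of $\cM_Q$ of dimension vector $w+H(n)$ is
\[
\cM_n=\Q[z_v\mid v\in[n]]^{\fW_n}.
\]
Write $\cM=\bigoplus_n\cM_n$ for $\cM^w_Q$ and $W=\bigoplus_nW_n$ for $W_Q^{\prim,w}$. For homogeneous $g\in\cM_n$ put
\[
\ell(g)=2\deg g+\cE(w+H(n))-\cE(w).
\]
The degree of $g$ used in \cite{young} and in the introduction is $\ell(g)+\cE(w)$. A class of degree $l$ in $W^{\prim}_{Q,e}$ contributes $(-q^{1/2})^l$ to $\Omega^{\sigma}_{Q,e}$.

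A sign vector $\eps\in\{\pm1\}^J$ on a subset $J\subset[n]$ defines variables $x_v=\eps_vz_v$. If $v$ has colour $i$, then we give $x_v$ the colour $i$ when $\eps_v=1$ and the colour $\sigma(i)$ when $\eps_v=-1$. The \emph{type} of $\eps$ is the dimension vector $d$ which counts the colours of the $x_v$. For an $\fS_d$-invariant function $f$ we write $f(\eps z)$ for its value on these variables.

Collecting the factors in Young's signed shuffle formula gives the following statement.

\begin{Thm}[{\cite[Theorem 3.3]{young}}]
\label{thm:young}
For $f\in\cH_d$ and $g\in\cM_n$ we have
\[
f\star g=\sum_{(J,\eps)}(fC_d)(\eps z_J)\,g(z_{J^c})\prod_{v\in J,\,v'\notin J}(z_{v'}-x_v)^{b_{ij}}(-z_{v'}-x_v)^{b_{i\sigma(j)}}.
\]
The sum is over subsets $J\subset[\bar d+n]$ with a sign vector of type $d$, and $i,j$ are the colours of $x_v,z_{v'}$. The function $C_d$ is a non-zero constant multiple of
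\[
\prod_vx_v^{\lambda_i}\prod_{\{v,v'\}}(x_v+x_{v'})^{b_{i\sigma(j)}},
\]
where the second product is over unordered pairs $v\neq v'$ and $i,j$ are the colours of $x_v,x_{v'}$.
\end{Thm}

The exponents are
\[
\lambda_i=\#\{\alpha:i\to\sigma(i)\mid s_i\tau_{\alpha}=1\}+\sum_jb_{ij}w_j-\eta_i,
\]
where $\eta_i=1$ at symplectic nodes and $\eta_i=0$ otherwise. Thus $\lambda_i\geq-1$ if $i$ is fixed and $\lambda_i\geq0$ if it is not. The degree of $C_d$ is $\delta(d)=-\chi(d,w)-\cE(\sigma(d))$; see \cite[\S 3.1]{young}. In particular $\lambda_i=\delta(i)$. If $Q$ is symmetric, then \eqref{eq:E} gives
\begin{equation}
\label{eq:ell}
\ell(g)=2\deg g+\chi(d,d)-\delta(d)-\delta(\sigma(d)),\qquad g\in\cM_{\bar d}.
\end{equation}

Define $\rho:\cH_Q\to\cM$ by
\begin{equation}
\label{eq:rho}
\rho(f)=f\star\one_w=\sum_{\eps\text{ of type }d}(fC_d)(\eps z),\qquad f\in\cH_d,
\end{equation}
and let $\cA=\bigoplus_n\cA_n$ be its image. A $\fW_n$-invariant factor can be absorbed into $f$, so $\cA_n$ is an ideal of $\cM_n$ under ordinary multiplication of polynomials.

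\section{The CoHM as an algebra}

From here until Section \ref{sec:counter} the quiver $Q$ is symmetric. Hence $b_{\sigma(i)\sigma(j)}=b_{ij}$.

\subsection{Definition of the product}

Choose a total order on $I$. Let $\psi$ be the bilinear form with $\psi(i,j)=b_{ij}+b_{ii}b_{jj}$ for $i<j$ and $\psi(i,j)=0$ otherwise. For disjoint sets of variables $z$ and $z'$, with colours counted by $n$ and $n'$, put
\[
K(z,z')=(-1)^{\psi(n,n')}\prod_{v,v'}(z'_{v'}-z_v)^{b_{ij}}(-z'_{v'}-z_v)^{b_{i\sigma(j)}},
\]
where $i,j\in I$ are the colours of $v,v'$. This function is multiplicative in each of its two arguments. It is $\fW_n\times\fW_{n'}$-invariant, because $b_{ij}=b_{i\sigma(j)}$ whenever $i$ or $j$ is fixed. Its degree is
\[
\kappa(n,n')=\sum_{i,j\in I}(b_{ij}+b_{i\sigma(j)})n_in'_j=-\tfrac12\chi(H(n),H(n')).
\]
Give $\cM_n$ the parity $\pi(n)=\sum_ib_{ii}n_i\equiv\chi(n,n)\pmod2$. The choice of $\psi$ ensures that
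\begin{equation}
\label{eq:Ksym}
K(z,z')=(-1)^{\pi(n)\pi(n')}K(z',z).
\end{equation}
For $f\in\cM_n$ and $g\in\cM_{n'}$ define
\[
f\circ g=\sum_Jf(z_J)\,g(z_{J^c})\,K(z_J,z_{J^c}),
\]
where $J\subset[n+n']$ runs over the subsets whose colours are counted by $n$.

Let $\Delta=\Delta_n$ be the product of the positive roots of the reflection group $\fW_n$. Its factors are the forms $z_v-z_{v'}$ for pairs of equal colour and, if that colour is fixed, also the forms $z_v+z_{v'}$ and $z_v$. Multiplication by $\Delta$ identifies $\cM_n$ with the space of $\fW_n$-anti-invariant polynomials.

\begin{Prop}
\label{prop:product}
The product $\circ$ makes $\cM$ a supercommutative associative algebra with unit $\one_w$, graded by $n$ and $\ell$. For $f\in\cH_d$ and $g\in\cM_n$ we have
\begin{equation}
\label{eq:action}
f\star g=(-1)^{\psi(\bar d,n)+\chi(d-\bar d,n)}\rho(f)\circ g.
\end{equation}
In particular, $\cA$ is a subalgebra and $W=\cM/(\cA_+\circ\cM)$.
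\end{Prop}

\begin{proof}
The function $f\circ g$ is invariant, and multiplication by $\Delta_{n+n'}$ clears the denominator of each summand. So $f\circ g$ is a polynomial. Associativity follows from the multiplicativity of $K$, and supercommutativity from \eqref{eq:Ksym}. The degree $\ell$ is additive by \eqref{eq:E} and the formula for $\kappa$.

Consider the factor attached to a pair $v,v'$ in Theorem \ref{thm:young}, and let $i,j\in I$ be the colours of $v,v'$. If $\eps_v=1$, then it is the corresponding factor of $K$. If $\eps_v=-1$, then it is
\[
(z_{v'}+z_v)^{b_{i\sigma(j)}}(z_v-z_{v'})^{b_{ij}},
\]
which is $(-1)^{\chi(\sigma(i)-i,j)}$ times that factor. The product over all pairs is therefore $K(z_J,z_{J^c})$ times the sign in \eqref{eq:action}. Summing over $\eps$ for fixed $J$ proves \eqref{eq:action}. Finally, $\rho(f\cdot f')=f\star\rho(f')=\pm\rho(f)\circ\rho(f')$.
\end{proof}

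\begin{Rem}
Put $\tilde\psi(d,d')=\psi(\bar d,\bar d')+\chi(d-\bar d,\bar d')$. Since $\chi(d-\bar d,d'-\bar d')$ is even,
\[
\tilde\psi(d,d')+\tilde\psi(d',d)\equiv\chi(d,d')+\chi(d,d)\chi(d',d')\pmod2.
\]
Thus $(-1)^{\tilde\psi}$ is one of the sign twists which make $\cH_Q$ supercommutative \cite[\S 2.6]{ks}. By \eqref{eq:action}, $\rho$ is a homomorphism from the twisted algebra to $\cM$. So this twist lifts to the CoHM, a point left open in \cite[\S 3.3]{young}.
\end{Rem}

\subsection{Derivations}

Let $P=\cM_+/(\cM_+\circ\cM_+)$, and let $U$ be the quotient of $P$ by the image of $\cA_+$. For $n\neq0$, both $P_n$ and $U_n$ are graded quotient rings of the polynomial ring $\cM_n$.

Let $\cM'_n$ be the space of $\fW_n$-invariant Laurent polynomials. Multiplication by $\prod_vz_v^2$ in each dimension vector respects $\circ$. Hence $\circ$ extends to $\cM'=\bigoplus_n\cM'_n$, by the same formula.

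Fix $m\neq0$. Let $\phi:\cM_m\to\Q$ be a linear form which is supported in one degree and factors through $P_m$. If $n-m$ has non-negative entries, split the variables of $F\in\cM_n$ into sets $t$ and $z$ with colours counted by $m$ and $n-m$. Expand $F(t,z)/K(t,z)$ as a power series in $t$. Each homogeneous component in $t$ lies in $\cM_m\otimes\cM'_{n-m}$, so we can define
\[
D_{\phi}F=(\phi\otimes\mathrm{id})\frac{F(t,z)}{K(t,z)}\in\cM'_{n-m}.
\]
For all other $n$ put $D_{\phi}F=0$. Note that $D_{\phi}=\phi$ on $\cM_m$.

\begin{Lem}
\label{lem:derivation}
\leavevmode
\begin{enumerate}
\item For $f\in\cM_n$ and $g\in\cM$ we have
\[
D_{\phi}(f\circ g)=D_{\phi}f\circ g+(-1)^{\pi(m)\pi(n)}f\circ D_{\phi}g.
\]
\item If $\phi(\cA_m)=0$, then $D_{\phi}(\cA)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The summands of $(f\circ g)(t,z)$ correspond to pairs of splittings $t=t_1\sqcup t_2$ and $z=z_1\sqcup z_2$. After division by $K(t,z)$, such a summand is
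\[
\frac{K(z_1,t_2)}{K(t_2,z_1)}\cdot\frac{f(t_1,z_1)}{K(t_1,z_1)}\cdot\frac{g(t_2,z_2)}{K(t_2,z_2)}\cdot K(t_1,t_2)K(z_1,z_2).
\]
The first factor is the sign given by \eqref{eq:Ksym}. Sum over all splittings in which the colours of $t_1,t_2$ are counted by fixed vectors $m_1,m_2$. Each homogeneous component in $t$ of this sum lies in $(\cM_{m_1}\circ\cM_{m_2})\otimes\cM'$. It is therefore killed by $\phi$ unless $m_2=0$ or $m_1=0$. These two cases give the two terms in the statement.

(2) Let $f\in\cH_d$. In \eqref{eq:rho} write $\eps=(\eps',\eps'')$ according to the splitting of the variables into $t$ and $z$. Fix $\eps''$, which fixes the type $d'$ of $\eps'$. Put $x'=\eps't$ and $x''=\eps''z$. The function
\[
f(x',x'')\,C_d(x',x'')/C_{d'}(x')
\]
is $\fS_{d'}$-invariant. Each linear factor of its denominator involves $x''$, so it is a power series in $x'$ over the field $\Q(z)$. Its homogeneous components thus lie in $\cH_{d'}\otimes\Q(z)$. Multiplying by $C_{d'}(x')$ and summing over $\eps'$ and $\eps''$, we find that the components of $\rho(f)(t,z)$ lie in $\cA_m\otimes\Q(z)$. Since $\cA_m$ is an ideal of $\cM_m$, this remains true after division by $K(t,z)$. Hence $D_{\phi}\rho(f)=0$.
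\end{proof}

\subsection{Freeness}

Choose a set $X\subset\cA_+$ of bihomogeneous elements which represents a basis of the image of $\cA_+$ in $P$. Choose a set $Y\subset\cM_+$ of bihomogeneous elements which represents a basis of $U$.

\begin{Thm}
\label{thm:free}
The algebra $\cM$ is free supercommutative on $X\sqcup Y$, and $\cA$ is the subalgebra generated by $X$. Consequently
\[
\cM\simeq\cA\otimes\Sym(U),\qquad W\simeq\Sym(U).
\]
\end{Thm}

\begin{proof}
The set $X\sqcup Y$ represents a basis of $P$, so it generates $\cM$. For a generator $y\in\cM_m$ write $|y|=|m|$, and let $D_y$ be the derivation attached to the linear form on $P_m$ dual to $y$. Then $D_yy=1$, and $D_yy'=0$ for every other generator $y'$ with $|y'|\leq|y|$.

Suppose that the generators satisfy a non-zero supercommutative polynomial relation $R$. Choose $R$ of least degree as a polynomial in the generators. Among the generators which occur in $R$, choose $y$ with $|y|$ maximal. By Lemma \ref{lem:derivation}(1), applying $D_y$ shows that $\partial R/\partial y$ evaluates to zero in $\cM'$, and hence in $\cM$. As we are in characteristic zero, $\partial R/\partial y$ is a non-zero relation of smaller degree. This contradiction proves that $\cM$ is free.

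Now write $a\in\cA$ as a polynomial $R$ in the generators, and suppose that an element of $Y$ occurs in $R$. Among such elements choose $y$ with $|y|$ maximal. The linear form dual to $y$ vanishes on $\cA$. By Lemma \ref{lem:derivation}(2), $D_y$ kills $a$ and all of $X$. It also kills the other elements of $Y$ which occur in $R$. Hence $0=D_ya=\partial R/\partial y$, contrary to freeness. So $\cA$ is generated by $X$. The last statement follows from Proposition \ref{prop:product}.
\end{proof}

\section{The free generators}

In this section we fix $n\neq0$ and put $N=|n|$ and $p=\sum_{v\in[n]}z_v^2$.

\subsection{Cut ideals}

Let $\Gamma$ be a multigraph on $[n]$ with $|\Gamma|$ edges. Suppose that each edge joins two distinct vertices $v,v'$ and is labelled by one of the forms $z_v\pm z_{v'}$. For a proper non-empty subset $J\subset[n]$, let $\Cut_J$ be the product of the labels of the edges between $J$ and $J^c$. Put
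\[
R(\Gamma)=\Q[z_v\mid v\in[n]]/(\Cut_J\mid\varnothing\neq J\subsetneq[n]).
\]
This ring is zero if $\Gamma$ is disconnected. The next lemma is a standard application of face rings.

\begin{Lem}
\label{lem:graph}
The functions $z_v^2$ agree at every point of $\operatorname{Spec}R(\Gamma)$. The ring $R(\Gamma)$ is a free $\Q[p]$-module of finite rank, generated in degrees at most $|\Gamma|-N+2$.
\end{Lem}

\begin{proof}
We may assume that $\Gamma$ is connected. At a point of the spectrum, the edges whose labels vanish meet every cut. They therefore form a connected spanning subgraph, which proves the first statement. It follows that $R(\Gamma)/(p)$ is finite dimensional.

Let $T$ be the polynomial ring with one variable $y_{\alpha}$ for each edge, modulo the monomials given by the cuts. This is the face ring of the independence complex of the cographic matroid of $\Gamma$, which has rank $g=|\Gamma|-N+1$. So $T$ is Cohen-Macaulay of dimension $g$, with Hilbert series $h(q)/(1-q)^g$ for a polynomial $h$ of degree at most $g$ \cite[\S\S II.2, III.3]{stanley}.

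The ring $R(\Gamma)/(p)$ is the quotient of $T\otimes\Q[z]$ by $p$ and by the differences between each $y_{\alpha}$ and the label of $\alpha$. These are $|\Gamma|+1=g+N$ homogeneous elements. They form a system of parameters, and hence a regular sequence. Thus $p$ is not a zero divisor in $R(\Gamma)$, and $R(\Gamma)/(p)$ has Hilbert series $(1+q)h(q)$.
\end{proof}

From now on $\Gamma$ is the following graph. Distinct vertices $v,v'$ of colours $i,j$ are joined by $a_{ij}$ edges labelled $z_v-z_{v'}$ and $a_{i\sigma(j)}$ edges labelled $z_v+z_{v'}$. Put $R=R(\Gamma)$.

Let $\eps\in\{\pm1\}^{[n]}$ be a sign vector of type $d$, and put $x=\eps z$. We also view $\eps$ as the point where all $x_v$ equal $1$. Its stabilizer in $\fW_n$ is $\fS_d$, and its orbit is the set of sign vectors of type $d$. Let $\Gamma_{\eps}\subset\Gamma$ consist of the edges whose labels vanish at $\eps$, and let $\Delta_{\eps}$ be the product of the factors of $\Delta$ which vanish at $\eps$. If $x_v,x_{v'}$ have colours $i,j\in Q_0$, then $\Gamma_{\eps}$ has $a_{ij}$ edges between $v$ and $v'$, with labels $\pm(x_v-x_{v'})$. Up to sign, $\Delta_{\eps}$ is the Vandermonde polynomial of $\fS_d$. The ring $R_{\eps}=R(\Gamma_{\eps})$ is a quotient of $R$.

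\begin{Lem}
\label{lem:anti}
Multiplication by $\Delta$ identifies $P_n$ with the $\fW_n$-anti-invariants of $R$. Multiplication by $\Delta_{\eps}$ identifies $V_d$ with the $\fS_d$-anti-invariants of $R_{\eps}$. In particular, $P_n$ and $V_d$ are free $\Q[p]$-modules of finite rank.
\end{Lem}

\begin{proof}
Let $\Alt$ denote antisymmetrization over $\fW_n$. We have
\[
\Delta\,K(z_J,z_{J^c})=\pm\Delta(z_J)\Delta(z_{J^c})\Cut_J.
\]
So $\Delta\,(f\circ g)$ equals $\Alt\big((\Delta f)(z_J)(\Delta g)(z_{J^c})\Cut_J\big)$ up to a non-zero constant. On the other hand, the anti-invariant part of the cut ideal is spanned by the polynomials $\Alt(h\Cut_J)$. Since $\Cut_J$ is invariant under the stabilizer of $J$, we may take $h$ to be anti-invariant under this stabilizer. Then $h$ is a sum of terms $(\Delta f)(z_J)(\Delta g)(z_{J^c})$. This proves the first statement. The same argument, applied to the CoHA product, proves the second. The third follows from Lemma \ref{lem:graph}.
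\end{proof}

Put $u=\frac1N\sum_vx_v$. The relations of $R_{\eps}$ involve only the differences $x_v-x_{v'}$. Hence
\[
R_{\eps}=Z_{\eps}\otimes\Q[u],
\]
where $Z_{\eps}$ is the subalgebra generated by the differences. It is finite dimensional by Lemma \ref{lem:graph}. Taking anti-invariants gives Efimov's decomposition $V_d=V_d^{\prim}\otimes\Q[u]$. A homogeneous polynomial $h$ equals $h(\eps)u^{\deg h}$ plus terms of lower order in $u$. So $h$ is not a zero divisor in $R_{\eps}$ if $h(\eps)\neq0$.

Finally, put
\[
G_{\eps}=\frac{\Delta}{\Delta_{\eps}}\,C_d(\eps z).
\]
Up to sign, the factors of $\Delta/\Delta_{\eps}$ are the variables $x_v$ of fixed colour and the sums $x_v+x_{v'}$ of variables with colours $i$ and $\sigma(i)$. They cancel the denominator of $C_d$. Thus $G_{\eps}$ is a non-zero monomial times the product of the labels of the edges of $\Gamma$ outside $\Gamma_{\eps}$. In particular it is a polynomial, and $G_{\eps}(\eps)\neq0$.

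\subsection{Comparison with the generators of the CoHA}

For $f\in\cH_d$ define $f^*\in\cH_{\sigma(d)}$ by $f^*(-\eps z)=f(\eps z)$. This is the involution $S_{\cH}$ of \cite{young}. As $\Gamma_{-\eps}=\Gamma_{\eps}$, it induces $\Q[p]$-linear isomorphisms $V_d\to V_{\sigma(d)}$. Put
\[
V_d^+=\begin{cases}V_d&\text{if }d\neq\sigma(d),\\ \{f\in V_d\mid f^*=(-1)^{\delta(d)}f\}&\text{if }d=\sigma(d).\end{cases}
\]
Let $\mathcal{D}$ be any set of representatives for the $\sigma$-orbits on $\{d\mid\bar d=n\}$, and put $V^+=\bigoplus_{d\in\mathcal{D}}V_d^+$. By Proposition \ref{prop:product}, $\rho$ induces a $\Q[p]$-linear map $V^+\to P_n$, whose cokernel surjects onto $U_n$.

\begin{Prop}
\label{prop:compare}
The map $\rho:V^+\to P_n$ is injective and has finite dimensional cokernel. If $Q$ is $\sigma$-symmetric, then the cokernel is $U_n$.
\end{Prop}

\begin{proof}
Let $\eps$ have type $d\in\mathcal{D}$. Suppose that $\eps'\neq\pm\eps$, and let $J$ be the set on which $\eps$ and $\eps'$ agree. No edge of $\Gamma_{\eps}$ between $J$ and $J^c$ lies in $\Gamma_{\eps'}$. Hence $G_{\eps'}=0$ in $R_{\eps}$. So only the terms $\pm\eps$ of \eqref{eq:rho} contribute to the image of $\Delta\rho(f)$ in $R_{\eps}$. This image is zero if $f\in V_{d'}^+$ with $d'\in\mathcal{D}\setminus\{d\}$. For $f\in V_d^+$ it is
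\begin{equation}
\label{eq:restrict}
\Delta_{\eps}f\cdot\begin{cases}G_{\eps}&\text{if }d\neq\sigma(d),\\ G_{\eps}+(-1)^{\delta(d)}G_{-\eps}&\text{if }d=\sigma(d).\end{cases}
\end{equation}
In the second case the last factor takes the value $2G_{\eps}(\eps)$ at $\eps$, because $C_d$ is homogeneous of degree $\delta(d)$. In both cases this factor is not a zero divisor in $R_{\eps}$. Injectivity follows from Lemma \ref{lem:anti}.

We compare ranks over $\Q[p]$ by setting $p=N$. By Lemma \ref{lem:graph}, $R/(p-N)$ is the product of its localizations $O_{\eps}$ at the sign vectors, some of which may be zero. Labels of edges outside $\Gamma_{\eps}$ are units at $\pm\eps$, so $R_{\eps}/(p-N)=O_{\eps}\times O_{-\eps}$. The map $z\mapsto-z$ exchanges the two factors and commutes with $\fS_d$. The anti-invariants of $O_{\eps}$ therefore have dimension $\frac12\rank V_d$. Frobenius reciprocity gives
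\[
\rank P_n=\frac12\sum_{\bar d=n}\rank V_d.
\]
This is also the rank of $V^+$. Indeed, $V_d$ and $V_{\sigma(d)}$ have the same rank. If $d=\sigma(d)$, then multiplication by $u$ embeds each eigenspace of $*$ in the other. So the cokernel is a finitely generated torsion $\Q[p]$-module.

If $Q$ is $\sigma$-symmetric, then $\lambda_i=\lambda_{\sigma(i)}$ for all $i$. Hence $C_{\sigma(d)}(-\eps z)=\gamma\,C_d(\eps z)$ for a non-zero constant $\gamma$, and $\rho(f^*)=\gamma\rho(f)$; compare \cite[Proposition 3.5]{young}. If $d=\sigma(d)$, evaluation at $\eps$ shows that $\gamma=(-1)^{\delta(d)}$. Thus $\rho(V^+)$ is the whole image of $\cA_n$ in $P_n$.
\end{proof}

\begin{Rem}
For $\sigma$-symmetric $Q$, Theorem \ref{thm:free} and Proposition \ref{prop:compare} show that $\cM$ is a free module, generated by $W$, over the free supercommutative algebra on the spaces $V^+$. This recovers the decomposition of \cite[Conjecture 3.7]{young}.
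\end{Rem}

\subsection{Degrees}

\begin{Thm}
\label{thm:bound}
The spaces $U_n$ and $W_n$ are concentrated in degrees
\[
\ell\leq-\sum_{i\in I}(1+a_{ii})n_i.
\]
In particular, they are finite dimensional. Suppose that $Q$ is $\sigma$-symmetric, that $a_{ii}\geq1$ and $\lambda_i\geq1$ for all $i$, and that $\lambda_i$ is odd for $i\in Q_0^{\sigma}$. Then $W_n$ attains the bound for every $n$.
\end{Thm}

\begin{proof}
The bound is linear in $n$, so by Theorem \ref{thm:free} it suffices to prove it for the cokernel in Proposition \ref{prop:compare}. Choose $\mathcal{D}$ so that $\delta(d)\leq\delta(\sigma(d))$ for all $d\in\mathcal{D}$.

Let $y\in P_n$ represent a non-zero homogeneous class of top degree in the cokernel. Then $py$ lies in $\rho(V^+)$. It does not lie in $p\rho(V^+)$, since $P_n$ is torsion free. So $\deg y+2=\deg f+\delta(d)$ for some $d\in\mathcal{D}$ and some minimal homogeneous generator $f$ of $V_d^+$ over $\Q[p]$. As $V_d^+$ is a direct summand of $R_{\eps}$, Lemma \ref{lem:graph} gives $\deg f+\deg\Delta_{\eps}\leq|\Gamma_{\eps}|-N+2$. Counting pairs of vertices gives
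\[
2(|\Gamma_{\eps}|-\deg\Delta_{\eps})=-\chi(d,d)-\sum_ib_{ii}n_i.
\]
Therefore
\[
2\deg y\leq-\chi(d,d)-\sum_i(b_{ii}+2)n_i+\delta(d)+\delta(\sigma(d)).
\]
By \eqref{eq:ell} this is the stated bound.

Now assume the additional hypotheses, and let $i\in I$. The ideal $\cA_i$ consists of the elements of $\cM_i$ which are divisible by $z^{\lambda_i}$. So $z^{\lambda_i-1}$ is non-zero in $U_i$, and it has $\ell=-1-a_{ii}$. If $a_{ii}$ is odd, then this generator is even.

If $a=a_{ii}$ is even, we construct an even generator in $U_{2i}$ which attains the bound. Take $n=d=2i$, so that $Z_{\eps}=\Q[x_1-x_2]/(x_1-x_2)^a$. A basis of $Z_{\eps}\oplus uZ_{\eps}$ is a $\Q[p]$-basis of $R_{\eps}$. Hence $f=u(x_1-x_2)^{a-2}$ is a minimal generator of $V_d^+$, with $\deg(\Delta_{\eps}f)=|\Gamma_{\eps}|$. (If $i$ is fixed, note that $\delta(d)=a-1+2\lambda_i$, so $f$ lies in the correct eigenspace.) The polynomial $\Delta\rho(f)$ has degree at least $|\Gamma|+2\lambda_i$, whereas $R$ is generated in degrees at most $|\Gamma|$. So $\rho(f)=py$ for some $y\in P_n$. By Proposition \ref{prop:compare}, $y$ is non-zero in $U_{2i}$. All the inequalities above are equalities for $y$.

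By Theorem \ref{thm:free}, products of these generators give a non-zero class which attains the bound in every $W_n$.
\end{proof}

\begin{Cor}
\label{cor:euler}
If $Q$ is $\sigma$-symmetric, then \eqref{eq:euler} holds with $c_{n,\ell}$ equal to the dimension of the degree $\ell$ part of $U_n$.
\end{Cor}

\begin{proof}
Here $\delta(d)=\delta(\sigma(d))$, so \eqref{eq:ell} shows that $\ell\equiv\pi(n)\pmod 2$ on $\cM_n$. Now take the signed Poincar\'e series of $W\simeq\Sym(U)$.
\end{proof}

The same factorization holds for every $\sigma$-compatible stability, since the invariants do not depend on it \cite[Theorem 4.3]{fy}.

\subsection{Dimension vectors}

The proof of the next result uses the quadratic identity behind Kac's treatment of the fundamental region \cite{kac}. For ordinary quivers, the inequalities which appear are those of Le Bruyn and Procesi \cite{lp}.

\begin{Thm}
\label{thm:support}
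We have $P_n\neq0$ if and only if condition \textup{(a)} of Theorem \ref{thm:C} holds. We have $U_n\neq0$ if and only if conditions \textup{(a)} and \textup{(b)} both hold.
\end{Thm}

\begin{proof}
Write $1_n\in\cM_n$ for the constant polynomial. The rings $P_n$ and $U_n$ are non-zero exactly when the class of $1_n$ is non-zero.

Suppose that (a) holds. If $\kappa(n',n'')>0$ for all decompositions of $n$, then all products in $\cM_n$ have positive degree, so $P_n\neq0$. In the exceptional case $\kappa(i,i)=0$ and $1_i$ is odd. The only product of degree zero is then $1_i\circ1_i=0$, so again $P_n\neq0$.

Conversely, suppose that $P_n\neq0$ and $N\geq2$. Then $\Gamma$ is connected.

First let $n=ri$. Connectedness gives $a_{ii}+a_{i\sigma(i)}\geq1$, and hence $\kappa(i,i)\geq0$. If $\kappa(i,i)>0$, then (a) holds. Otherwise either $a_{ii}=1$, or $a_{ii}=0$ and $a_{i\sigma(i)}=1$. In the first case $1_i$ is an even free generator. Its $r$th power is a non-zero constant, a contradiction. In the second case $1_i$ and $1_{2i}$ are free generators, and $1_{2i}$ is even. For $r\geq3$ a monomial in them is a non-zero constant in $\cM_n$. So $r=2$, and (a) holds.

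Now let the support of $n$ contain at least two nodes. Put $c_i=2$ if $i$ is fixed and $c_i=1$ otherwise. Every $\kappa(i,j)$ is divisible by $c_i$. If $\kappa(i,i)<0$, then $\kappa(i,i)=-c_i$ and $a_{ii}=a_{i\sigma(i)}=0$.

We claim that $\kappa(i,n)\geq0$ for all $i$ in the support. If not, then $\kappa(i,i)=-c_i$, and $k=-\kappa(i,n-i)$ is a non-negative multiple of $c_i$. Let $t_1,\dots,t_{n_i}$ be the $c_i$th powers of the variables of colour $i$. Then
\[
z^k\circ1_{n-i}=\pm\sum_{a=1}^{n_i}\frac{h(t_a)}{\prod_{b\neq a}(t_a-t_b)},
\]
where $z^k\in\cM_i$ and $h$ is monic of degree $n_i-1$, with coefficients in the variables of the other colours. By Lagrange interpolation this is $\pm1_n$, a contradiction.

For a decomposition $n=n'+n''$ put $\theta_i=n'_i/n_i$. Summing over the support, we have
\[
\kappa(n',n'')=\sum_i\theta_i(1-\theta_i)n_i\kappa(i,n)+\sum_{i<j}\kappa(i,j)n_in_j(\theta_i-\theta_j)^2\geq0.
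\]
Suppose that equality holds. By connectedness all $\theta_i$ are equal, and so $\kappa(i,n)=0$ on the support. This forces $\kappa(i,i)=-c_i$ and
\[
n_i=\sum_{j\neq i}\frac{\kappa(i,j)}{c_i}n_j.
\]
The coefficients are non-negative integers. Thus adjacent nodes have equal $n_i$, and each node has exactly one neighbour. Hence $n=r(i+j)$ with $\kappa(i+j,i+j)=0$, and $r\geq2$ since $0<\theta_i<1$. As $\kappa(i,j)>0$ and $b_{ii}=b_{jj}=-1$, the element $1_{i+j}$ is an even free generator. Its $r$th power is a non-zero constant, a contradiction. This proves the first statement.

Apply the first statement to $Q\sqcup Q^{\mathsf{op}}$, with the involution exchanging the two copies and $I=Q_0$. Its product $\circ$ agrees up to sign with that of $\cH_Q$. We conclude that $V_d\neq0$ if and only if $\chi(d',d'')<0$ for all decompositions of $d$.

If (b) holds, the image of $\cA_n$ in $P_n$ therefore lies in positive degrees. If (b) fails for $d$, then $u^{-\delta(d)}$ is a non-zero element of $V_d^+$. By Proposition \ref{prop:compare}, with $d\in\mathcal{D}$, its image in $P_n$ is a non-zero constant. So $U_n=0$.
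\end{proof}

\section{Examples}

\subsection{Orthogonal and symplectic structure groups}

Suppose that $\sigma$ fixes every node. Then $I=Q_0$, $\bar d=d$, and $Q$ is automatically $\sigma$-symmetric. Choose homogeneous translation invariant polynomials $f_j\in\cH_d$ which represent a basis of $V_d^{\prim}$, and put $k_j=\deg f_j$.

\begin{Thm}
\label{thm:basis}
The polynomials $f_j(z^2)p^r$ with $0\leq2r<\delta(d)-k_j$ represent a basis of $U_d$. As $d$ varies, they freely generate $W$.
\end{Thm}

\begin{proof}
Up to sign, $K(z,z')$ is the CoHA kernel evaluated at the squares of the variables. So $f\mapsto f(z^2)$ identifies $V_d$ with $P_d$. The polynomials $h_{j,r}=f_j(z^2)p^r$, $r\geq0$, thus form a basis of $P_d$.

Take $\eps=(1,\dots,1)$. For $h\in P_d$, consider the image of $\Delta h$ in $R_{\eps}=Z_{\eps}\otimes\Q[u]$. We call its component of least $Z_{\eps}$-degree the initial term of $h$. Put $D=\deg\Delta_{\eps}$ and write $z_v=u+y_v$. We have $\Delta=\pm\Delta_{\eps}(z^2)\prod_vz_v$ and $z_v^2=u^2+2uy_v+y_v^2$. The polynomial $\Delta_{\eps}f_j$ is translation invariant and homogeneous of degree $D+k_j$. So the initial term of $h_{j,r}$ is a non-zero multiple of
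\[
u^{N+D+k_j+2r}\Delta_{\eps}f_j.
\]
These initial terms are linearly independent.

The elements $u^sf_j$ with $s\geq0$ and $s+k_j\equiv\delta(d)\pmod2$ form a basis of $V_d^+$. Since $\deg G_{\eps}=N+D+\delta(d)$, formula \eqref{eq:restrict} shows that the initial term of $\rho(u^sf_j)$ is a non-zero multiple of
\[
u^{N+D+\delta(d)+s}\Delta_{\eps}f_j.
\]
It must lie in the span of the initial terms of the basis $\{h_{j,r}\}$. Hence $\delta(d)+s=k_j+2r$ for some $r\geq0$.

This matches the basis of $\rho(V_d^+)$ bijectively with those $h_{j,r}$ for which $k_j+2r\geq\delta(d)$. Matched elements have the same degree and proportional initial terms. Replacing these $h_{j,r}$ by their partners therefore gives another basis of $P_d$. The theorem now follows from Proposition \ref{prop:compare} and Theorem \ref{thm:free}.
\end{proof}

\subsection{Loop quivers}

Let $Q$ have one node and $m$ loops. Then $\delta(d)=(m-1)\binom d2+\lambda d$. For $m$-tuples in $\mathfrak{so}_{2n+1}$ or $\mathfrak{sp}_{2n}$ we have $\lambda=m-1$. For $m$-tuples in $\mathfrak{so}_{2n}$, with structure group $\mathsf{O}_{2n}$, we have $\lambda=0$. Let $v_{d,k}$ be the dimension of the degree $k$ part of $V_d^{\prim}$. These numbers were computed by Reineke \cite{reineke}. By Theorem \ref{thm:basis}, the product in \eqref{eq:euler} is
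\[
\prod_{d\geq1}\prod_{k\geq0}\prod_{0\leq2r<\delta(d)-k}\Big(1-q^{2(k+r)-\delta(d)-\frac{(m-1)d^2}2}\xi^d\Big)^{-(-1)^{(m-1)d}v_{d,k}}.
\]

\begin{Ex}
Let $m=1$ and $s=\tau=1$. Then $\lambda=1$ for both Witt classes, and $V_d=0$ for $d\geq2$. So $W$ is a polynomial ring in one variable. This explains the infinitely many invariants found in \cite[\S 4.2.2]{young}.
\end{Ex}

\begin{Ex}
Consider pairs in $\mathfrak{so}_{2n+1}$, so that $m=2$ and $\lambda=1$. For $d\leq4$ the non-zero $v_{d,k}$ are $v_{d,0}=1$ and $v_{4,2}=1$. Let $t^j$ record polynomial degree $2j$. The space $U_n$ has the parity of $n$, and the kernel $K$ contributes $t^{nn'}$. We obtain the following Hilbert series.
\[
\begin{array}{c|l|l}
n&U_n&W_n\\ \hline
1&1&1\\
2&1+t&1+t\\
3&1+t+t^2&1+t+2t^2+t^3\\
4&1+t+2t^2+2t^3+2t^4+t^5&1+t+2t^2+3t^3+4t^4+3t^5+t^6
\end{array}
\]
For instance, $W_4\simeq U_4\oplus(U_1\otimes U_3)\oplus\Sym^2U_2$. The last column agrees with the computation in \cite[\S 4.2.3]{young}.
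\end{Ex}

\subsection{Non-symmetric quivers and potentials}
\label{sec:counter}

The next two examples show that freeness fails in greater generality, even if the cohomological grading is ignored.

\begin{Ex}
Let $Q_0^+=\{1,2,3,4\}$, with no fixed nodes and $s=\tau=1$. Take one arrow of each of the forms
\[
\sigma(i)\to i,\qquad i\to j,\qquad j\to\sigma(j),\qquad\sigma(j)\to\sigma(i),
\]
where $i\in\{1,2\}$ and $j\in\{3,4\}$. We apply Theorem \ref{thm:young} to vectors $n$ with entries at most one.

If $n_i=1$, then acting on $\cM_{n-i}$ by $\cH_{\sigma(i)}$ gives all multiples of $z_i$. If $n_j=1$, then acting on $\cM_{n-j}$ by $\cH_j$ gives all multiples of $z_j$. Hence $\dim W_n\leq1$. Since $\lambda_i=\lambda_{\sigma(j)}=0$, we have $W_i=W_j=0$. For $n=i+j$, the kernel of the action of each non-zero $d$ is divisible by one of $z_i$, $z_j$ and $z_j-z_i$. So $W_{i+j}=\Q$.

Suppose that $W$ had the graded dimensions of a free supercommutative algebra graded by $n$. That algebra would have a generator $y_{ij}$ in each degree $i+j$. The monomials $y_{13}y_{24}$ and $y_{14}y_{23}$ would then force $\dim W_{(1,1,1,1)}\geq2$, which is false.
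\end{Ex}

\begin{Ex}
Take the one loop quiver with $s=\tau=1$, $w=0$ and potential $\operatorname{tr}x^4$. The moduli space in dimension $e$ is the affine space of characteristic polynomials of symmetric $e\times e$ matrices. Its coordinates are the elementary symmetric functions $\mathsf{e}_1,\dots,\mathsf{e}_e$ of the eigenvalues. The BPS cohomology of \cite{bdikp} is the vanishing cycle cohomology of the fourth power sum on this space.

For $e=2$ this function is $2(\mathsf{e}_2-\mathsf{e}_1^2)^2-\mathsf{e}_1^4$. It has one critical point, of Milnor number $3$. For $e=4$ its derivative with respect to $\mathsf{e}_4$ is $-4$, so it has no critical point. The dimensions for $e=0,2,4$ are therefore $1,3,0$. But a free supercommutative algebra with three generators in degree $e=2$ has dimension at least three in degree $e=4$.
\end{Ex}

\end{document}
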